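\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}\newcommand{\Z}{\mathcal Z}\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathbb X}\newcommand{\ZZ}{\mathbb Z}\newcommand{\Se}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\md}{mod}
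\DeclareMathOperator{\add}{add}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}

\title{t-structures on weighted projective lines of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all t-structures on the bounded derived category of a weighted projective line of any weight type, and more generally of a weighted projective curve. They correspond bijectively to chains of admissible subcategories with a cotilting torsion-free class in each subquotient. We then settle two conjectures of C.~Sun. The heart of a bounded t-structure induces a derived equivalence if and only if the Serre functor is right t-exact, as he conjectured. His conjecture that bounded t-structures without Ext-projectives are HRS-tilts fails for every wild weight type, and we determine the sharp extent of the failure.
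\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and aim}
The weighted projective lines of Geigle and Lenzing \cite{GL} are of domestic, tubular or wild type. For a line $\X$ of one of the first two types, Sun \cite[Theorems 1.1, 1.2]{Sun} described the bounded t-structures on $\D^b(\X)=\D^b(\coh\X)$ by recollement and HRS-tilt, extending the result of \cite{GKR} for $\mathbb P^1$. His proof uses the classification of vector bundles, which is not available in wild type. He made two conjectures for arbitrary $\X$.
\begin{itemize}
\item[(A)] \cite[Conjecture 5.3]{Sun}. The inclusion of the heart $\B$ of a bounded t-structure extends to an equivalence $\D^b(\B)\simeq\D^b(\X)$ iff the Serre functor is right t-exact.
\item[(B)] \cite[Conjecture 5.15]{Sun}. The aisle of a bounded t-structure has no nonzero Ext-projective iff the t-structure is a shift of the HRS-tilt at a torsion pair $(\T,\F)$ in $\coh\X$ with no nonzero $E\in\T$ such that $\tau E\in\F$.
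\end{itemize}
He proved both in domestic and tubular type, and (A) in every type for the t-structures that restrict to torsion sheaves. Our aim is to give a description valid in every type and to decide both conjectures.

The closest earlier work is that of Stanley and van Roosmalen. In \cite{SR1} they parametrize t-structures on a hereditary category by chains of thick subcategories and tilting torsion classes, provided that every coreflective thick subcategory is admissible. This hypothesis fails for $\coh\X$, because of the torsion sheaves. Our parametrization is dual in form to theirs. The new point is that on the dual side admissibility does hold, which we deduce from Elagin's theorem on thick subcategories \cite{El} (see also \cite{Ch}). In \cite{SR2} they prove the analogue of (A) for hereditary algebras and show that it fails for some hereditary categories. We use their theorem and adapt two of their ideas, as indicated in \S5. For the special case of HRS-tilts see also \cite{CHZ,HH}.

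\subsection{Main results}
Let $\X$ be a weighted projective curve over an algebraically closed field $k$. Weighted projective lines are the case of genus zero. Put $\A=\coh\X$ and $\D=\D^b(\X)$. A \emph{t-datum} $(\Z_i,\F_i)_{i\in\ZZ}$ consists of
\begin{itemize}
\item a chain $\cdots\supset\Z_i\supset\Z_{i+1}\supset\cdots$ of admissible subcategories of $\A$;
\item a cotilting torsion-free class $\F_i$ in each \emph{piece} $\C_i=\Z_i\cap\Z_{i+1}^\perp$.
\end{itemize}
We write $\T_i\subset\C_i$ for the torsion class of $\F_i$. See \S\ref{notation} for the terminology.

\begin{thm}\label{main}
The t-structures on $\D^b(\X)$ are in bijection with the t-data. The datum of $(\D^{\le0},\D^{\ge0})$ is given by
\[
\M_i=\{E\in\A\mid E[i]\in\D^{\ge0}\},\qquad \Z_i=\langle\M_i\rangle,\qquad \F_i=\M_i\cap\C_i .
\]
Moreover:
\begin{enumerate}
\item Only finitely many pieces are nonzero. Each is equivalent to $\md kQ$ or to $\coh\X'\times\md kQ$, with $Q$ a finite acyclic quiver and $\X'$ a weighted projective curve. If a piece is of the second kind, all others are representation-finite.
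\item The t-structure is bounded iff $\Z_i=\A$ for $i\ll0$ and $\Z_i=0$ for $i\gg0$. It is then glued from the shifted HRS-tilts on the $\D^b(\C_i)$ with hearts $\F_i[i]*\T_i[i-1]$.
\item In the bounded case, the heart is noetherian (artinian, of finite length) iff every $\F_i[1]*\T_i$ is. If $\X$ is a line, it is of finite length iff each $\C_i$ has a tilting object which is Ext-injective in $\F_i$.
\end{enumerate}
\end{thm}

The bijection covers hearts of finite length, for which \cite[Corollary 1.3]{Sun} gives none even in domestic or tubular type. We do not list the classes $\F_i$ in wild type. Such a list would include the torsion classes of every finite dimensional algebra (Remark \ref{wildness}).

The next theorem shows that (B) is false for every wild line.

\begin{thm}\label{noproj}
Let $\X$ be a weighted projective line and $n=\rk K_0(\X)$.
\begin{enumerate}
\item The aisle of a bounded t-structure has no nonzero Ext-projective iff no $\F_i$ has a nonzero Ext-injective.
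\item The largest number of nonzero pieces of such a t-structure is $1$ if $\X$ is domestic or tubular, and $\lfloor n/2\rfloor$ if $\X$ is wild.
\item If $\X$ is wild, then for every $N$ there is such a t-structure whose heart satisfies $\Hom(\B,\B[m])\ne0$ for some $m\ge N$. For $N\ge3$ it is not an HRS-tilt, even up to an autoequivalence of $\D^b(\X)$.
\end{enumerate}
\end{thm}

Conjecture (A) is true, and the condition can be read off from the datum. Let $\tau_i$ be the Auslander--Reiten translation of $\C_i$.

\begin{thm}\label{equiv}
For a bounded t-structure with heart $\B$ on any weighted projective curve $\X$, the following are equivalent:
\begin{enumerate}
\item the inclusion of $\B$ extends to an equivalence $\D^b(\B)\simeq\D^b(\X)$;
\item the Serre functor is right t-exact;
\item $\Hom^\bullet(\C_i,\C_j)=0$ whenever $j\ge i+2$, and for all $i$ and all injective objects $I$ of $\C_i$ we have $\Hom(\tau_i\T_i,\F_{i+1})=0=\Hom(I,\F_{i+1})$.
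\end{enumerate}
\end{thm}

\begin{cor}\label{numfin}
Conditions $(1)$ and $(2)$ are equivalent for bounded t-structures on $\D^b(\HH)$, for every connected hereditary category $\HH$ with Serre duality whose Euler form has finite rank. In particular they are equivalent for every piecewise hereditary algebra.
\end{cor}

The hereditary counterexample in \cite[\S9]{SR2} shows that the finiteness assumption cannot be omitted.

\subsection{Sketch of this article}
In \S2 we collect facts on hereditary categories and t-structures. In \S3 we prove the admissibility statement. Theorems \ref{main} and \ref{noproj} are proved in \S4, and Theorem \ref{equiv} and its corollary in \S5.

\subsection{Notation and conventions}\label{notation}
Categories are $k$-linear, hereditary categories are abelian and Ext-finite, and $D=\Hom_k(-,k)$. A subcategory $\C$ of a hereditary category $\HH$ is \emph{thick} if it is closed under kernels, cokernels and extensions, and $\langle-\rangle$ denotes thick closure. We identify $\D^b(\C)$ with the complexes in $\D^b(\HH)$ with cohomology in $\C$. We call $\C$ \emph{admissible} if this inclusion has both adjoints. The perpendicular categories $\C^\perp$ and ${}^\perp\C$ are defined by the vanishing of $\Hom$ and $\Ext^1$.

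A torsion-free class $\F\subset\C$ is \emph{cotilting} if every object of $\C$ is a quotient of an object of $\F$. It then contains the projectives of $\C$. An object $G\in\F$ is \emph{Ext-injective} in $\F$ if $\Ext^1(\F,G)=0$.

We write t-structures as $(\U,\V)=(\D^{\le0},\D^{\ge0})$. An object $P\in\U$ is \emph{Ext-projective} if $\Hom(P,\U[1])=0$, and $I\in\V$ is \emph{Ext-injective} if $\Hom(\V[-1],I)=0$. A Serre functor $\Se$ maps the former bijectively onto the latter \cite[Lemma 1.5]{ASS}.

\section{Preliminaries}

\subsection{Some facts on hereditary categories}
Let $\HH$ be hereditary. Every object of $\D^b(\HH)$ is the sum of its shifted cohomology objects. If $\D^b(\HH)$ has a Serre functor, then admissible subcategories have Serre functors and admissible perpendicular categories \cite{BK}, \cite[\S2.3]{Sun}. The Happel--Ringel lemma \cite[Lemma 4.1]{HR} says that a nonzero map $E\to G$ of indecomposables with $\Ext^1(G,E)=0$ is monic or epic. In particular, an indecomposable without self-extensions is exceptional.

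\begin{lem}\label{lift}
Let $0\to Y'\to Y\to Y''\to0$ be exact, and let $E'\to Y'$ and $E''\to Y''$ be epic. Then $Y$ is a quotient of an extension of $E''$ by $E'$.
\end{lem}
\begin{proof}
Pull the sequence back to $E''$, and lift its class along the surjection $\Ext^1(E'',E')\to\Ext^1(E'',Y')$.
\end{proof}

\begin{lem}\label{adj}
Let $\C\subset\HH$ be admissible, with left adjoint $L$ and right adjoint $R$. For $E\in\HH$ we have $LE\cong E'\oplus P[1]$ and $RE\cong E''\oplus I[-1]$, where $E',E''\in\C$, $P$ is projective in $\C$, and $I$ is injective in $\C$.
\end{lem}
\begin{proof}
For $C\in\C$, the space $\Hom(LE,C[m])=\Hom(E,C[m])$ vanishes unless $m\in\{0,1\}$. So $LE\cong E'\oplus P[1]$ with $E',P\in\C$, and $m=2$ gives $\Ext^1(P,\C)=0$. The other half is dual.
\end{proof}

\begin{lem}\label{key}
Let $\C,\C'\subset\HH$ be thick with $\Ext^1(\C',\C)=0$. Let $E\in\C$ and $G\in\C'$ be indecomposable with $\Hom(E,G)\ne0$. Then $E$ is projective in $\C$ or $G$ is injective in $\C'$.
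\end{lem}
\begin{proof}
A nonzero map $E\to G$ is monic or epic. In the first case, $\Ext^1(E,Y)$ is a quotient of $\Ext^1(G,Y)=0$ for all $Y\in\C$. In the second, $\Ext^1(Y,G)$ is a quotient of $\Ext^1(Y,E)=0$ for all $Y\in\C'$.
\end{proof}

\begin{lem}\label{preproj}
Let $Q$ be a finite acyclic quiver. A cotilting torsion-free class $\F\subset\md kQ$ without nonzero Ext-injectives contains all preprojective modules. In that case no indecomposable preprojective is injective, so $Q$ has no Dynkin component. Conversely, if $Q$ has no Dynkin component, the preprojective modules form such a class.
\end{lem}
\begin{proof}
Suppose that some indecomposable preprojective $N$ is not in $\F$. Choose it so that all its proper predecessors are in $\F$. Its torsion submodule is nonzero and has no summand in $\F$, so it equals $N$. As $N$ is not projective, $0\ne\tau N\in\F$. But $\Ext^1(\F,\tau N)=D\Hom(N,\F)=0$, a contradiction. An injective lying in $\F$ would be Ext-injective, which gives the second claim. The converse follows from $\Ext^1(\tau^{-1}N,N)\ne0$.
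\end{proof}

\subsection{The subcategories attached to a t-structure}
Let $(\U,\V)$ be a t-structure on $\D^b(\HH)$. Put $\M_i=\{E\in\HH\mid E[i]\in\V\}$ and $\Z_i=\langle\M_i\rangle$. The $\M_i$ are closed under extensions, satisfy $\M_{i+1}\subset\M_i$, and determine $\V$. The next lemma is dual to results on narrow sequences in \cite{SR1}. We include a proof for convenience.

\begin{lem}\label{narrow}
\begin{enumerate}
\item For $f\colon E\to F$ with $E\in\M_i$ and $F\in\M_{i-1}$, we have $\ker f\in\M_i$ and $\coker f\in\M_{i-1}$.
\item $\Z_i$ consists of the objects of $\M_{i-1}$ that are quotients of objects of $\M_i$. Hence $\Z_{i+1}\subset\M_i\subset\Z_i$, and $\M_i$ is closed under subobjects in $\Z_i$.
\item Every object of $\HH$ has a left $\M_i$-approximation.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The object $(\ker f)[i]\oplus(\coker f)[i-1]$ is an extension of $E[i]$ by $F[i-1]$, so it lies in $\V$.

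(2) Let $\Z$ be the class described. By (1), it consists exactly of the cokernels of maps in $\M_i$, so $\M_i\subset\Z\subset\Z_i$. It is closed under extensions by Lemma \ref{lift}. Let $g\colon Y\to Y'$ be a map in $\Z$ and $\pi\colon E\to Y$ an epimorphism with $E\in\M_i$. By (1), $\ker\pi$ and $\ker g\pi$ lie in $\M_i$, and $\coker g=\coker g\pi$ lies in $\M_{i-1}$. Thus $\ker g=\ker g\pi/\ker\pi$ and $\coker g$ lie in $\Z$, and $\Z=\Z_i$. Finally, if $Y\subset E$ with $Y\in\Z_i$ and $E\in\M_i$, apply (1) to $E\to E/Y$.

(3) Write the truncation of $X[i]$ in $\V$ as $\bigoplus_jY_j[j]$, with $Y_j\in\M_j$. For $E\in\M_i$, every map $X[i]\to E[i]$ factors through this sum. For degree reasons only the summand $Y_i[i]$ contributes.
\end{proof}

\subsection{Gluing t-structures}\label{glue}
Consider a finite semiorthogonal decomposition with admissible components $\D_l$ and projection functors $p_l$. Given coaisles $\V_l\subset\D_l$, the objects $X$ with $p_lX\in\V_l$ for all $l$ form a coaisle, by repeated use of \cite[Th\'eor\`eme 1.4.10]{BBD}. This \emph{glued} coaisle is the extension closure of the $\V_l$. Its heart is noetherian (artinian, of finite length) iff all the given hearts are \cite[\S2.5]{Sun}.

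\subsection{Realization functors}\label{real}
Let $\B$ be the heart of a bounded t-structure on $\D^b(\HH)$, and let $X,Y\in\B$. Call $f\colon X\to Y[n]$, $n\ge1$, \emph{decomposable} if it factors as
\[
X\to B_1[1]\to\dots\to B_{n-1}[n-1]\to Y[n],\qquad B_j\in\B .
\]
Sums and composites of decomposable maps are decomposable, and so are their composites with maps in $\B$.

Suppose that $n\ge2$ and that all maps of degree $n-1$ are decomposable. The long exact sequences show that the following are then equivalent: $f$ is decomposable; $f$ is killed by an epimorphism $X'\to X$ in $\B$; $f$ is killed by a monomorphism $Y\to Y'$ in $\B$. By \cite[Proposition 3.1.16]{BBD}, the inclusion of $\B$ extends to an equivalence $\D^b(\B)\simeq\D^b(\HH)$ iff all maps of positive degree are decomposable. We then call the t-structure \emph{faithful}. This property is invariant under triangle equivalences.

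\section{Weighted projective curves}

\subsection{Basic properties}
The category $\A=\coh\X$ is the category of coherent modules over a hereditary order on a smooth projective curve. The following facts are standard \cite{GL,LR,El}.
\begin{itemize}
\item[(C1)] $\A$ is connected, noetherian and hereditary. The Serre functor of $\D$ is $\Se=\tau[1]$, where $\tau$ is an autoequivalence of $\A$. The Euler form $\chi$ has finite rank.
\item[(C2)] Given finitely many sheaves $E$, there is a bundle $V$ such that each $E$ is a quotient of a power of $V$ and $\Ext^1(V,E)=0$.
\item[(C3)] There are only finitely many exceptional torsion sheaves. If $F$ is any other indecomposable torsion sheaf, then $\Ext^1(F,E)\ne0$ for every nonzero bundle $E$.
\end{itemize}

A thick subcategory is called \emph{big} if it is the right perpendicular category of a (possibly empty) exceptional sequence of torsion sheaves. Big subcategories are admissible.

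\begin{thm}[{\cite[Theorems D, E]{El}}]\label{elagin}
A thick subcategory of $\A$ is big, or is equivalent to the category of finite dimensional nilpotent representations of a possibly infinite quiver. A big subcategory contains a nonzero bundle and has the form $\Z'\times\Z''$, where $\Z'\simeq\coh\X'$ for a weighted projective curve $\X'$, and $\Z''$ is generated by an exceptional sequence of torsion sheaves.
\end{thm}

\subsection{Admissible subcategories}

\begin{prop}\label{admissible}
Let $\Z\subset\A$ be thick and $\M\subset\Z$ closed under extensions. Assume that every object of $\Z$ is a quotient of an object of $\M$, and that every sheaf has a left $\M$-approximation. Then $\Z$ is big, or $\Z\simeq\md kQ$ with $Q$ finite and acyclic. In both cases $\Z$ is admissible.
\end{prop}
\begin{proof}
If $\Z$ is not big, it is the category of nilpotent representations of a quiver $Q$. Fix a finite set $\Sigma$ of simple objects of $\Z$. For $S\in\Sigma$ choose an epimorphism $E_S\to S$ with $E_S\in\M$. Let $\E\subset\M$ be the extension closure of the $E_S$. By Lemma \ref{lift} and induction on length, every $Y\in\Z$ with composition factors in $\Sigma$ is a quotient of an object of $\E$.

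Choose $V$ as in (C2) for the $E_S$. Since $\Ext^1(V,\E)=0$, each object of $\E$ is a quotient of a power of $V$. It is therefore a quotient of a power of $V'$, where $V\to V'$ is a left $\M$-approximation. So the Loewy length in $\Z$ of every $Y$ as above is at most that of $V'$.

An oriented cycle with vertex set $\Sigma$ would give such objects $Y$ of unbounded Loewy length. Hence $Q$ has no oriented cycle, and any finite set of simple objects can be ordered into an exceptional sequence. The Gram matrix of such a sequence is unitriangular, so $Q$ has at most $\rk\chi$ vertices. It has finitely many arrows by Ext-finiteness. Thus $\Z\simeq\md kQ$ is generated by an exceptional sequence, and so it is admissible.
\end{proof}

For admissible $\C$, let $r(\C)$ be the rank of the Euler form on $K_0(\C)$.

\begin{cor}\label{shape}
\begin{enumerate}
\item An admissible subcategory is equivalent to $\md kQ$, or is big and equivalent to $\coh\X'\times\md kQ$, with $Q$ finite and acyclic.
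\item Both perpendicular categories of a big subcategory are representation-finite.
\item If $\C'\subsetneq\C$ are admissible, then $r(\C')<r(\C)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Lemma \ref{adj}, Proposition \ref{admissible} applies with $\M=\Z$ to every admissible $\Z$. It also applies to the factor $\Z''$ in Theorem \ref{elagin}, which contains no nonzero bundle and so is not big.

(2) If $\Z$ is big, ${}^\perp\Z$ consists of torsion sheaves. Its indecomposables are exceptional by (C3), hence finite in number. Moreover $\Z^\perp=\tau({}^\perp\Z)$.

(3) The Euler form of $\C$ is block triangular, so $r(\C)\ge r(\C')+r(\C\cap\C'^\perp)$. The last term is positive by (1).
\end{proof}

\section{t-structures on $\D^b(\X)$}

\subsection{From t-data to t-structures}
Let $(\Z_i,\F_i)$ be a t-datum. By Corollary \ref{shape}(3), the chain has a constant value $\Z_\infty$ for $i\gg0$ and a constant value $\Z_{-\infty}$ for $i\ll0$. Each $X\in\D^b(\Z_i)$ sits in a triangle
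\begin{equation}\label{tri}
\rho_iX\to X\to\lambda_iX\to,\qquad \rho_iX\in\D^b(\Z_{i+1}),\quad\lambda_iX\in\D^b(\C_i),
\end{equation}
where $\rho_i$ is right adjoint and $\lambda_i$ is left adjoint to the respective inclusion. So $\D$ has a semiorthogonal decomposition with components $\D^b(\Z_{-\infty}^\perp)$, the $\D^b(\C_i)$, and $\D^b(\Z_\infty)$. We have $\Hom^\bullet(\C_j,\C_i)=0$ for $j>i$. The projection $p_i$ to $\D^b(\C_i)$ agrees with $\lambda_i$ on $\D^b(\Z_i)$.

On $\D^b(\C_i)$ take the shifted HRS-tilt \cite{HRS}
\[
\U_i=\add\{\T_i[i-1],\ \C_i[j]\ (j\ge i)\},\qquad
\V_i=\add\{\F_i[i],\ \C_i[j]\ (j<i)\}.
\]
Glue the $\V_i$ with the coaisles $0\subset\D^b(\Z_{-\infty}^\perp)$ and $\D^b(\Z_\infty)$. This gives the coaisle
\begin{equation}\label{coaisle}
\V=\{X\in\D^b(\Z_{-\infty})\mid p_iX\in\V_i\text{ for all }i\},
\end{equation}
which is the extension closure of $\D^b(\Z_\infty)$ and the $\V_i$.

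\begin{lem}\label{fill}
Let $\W\subset\D$ be closed under extensions. Suppose that it contains $\D^b(\Z_\infty)$ and, for every $i$, both $\C_i[j]$ for $j<i$ and $P[i]$ for $P$ projective in $\C_i$. Then $\Z_i[j]\subset\W$ for $j<i$, and $(\rho_iE)[i]\in\W$ for $E\in\Z_i$. This applies to $\W=\V$.
\end{lem}
\begin{proof}
We prove the first claim by descending induction on $i$. It is clear for $i\gg0$. Let $E\in\Z_i$. By Lemma \ref{adj}, $\rho_iE\in\add\{\Z_{i+1},\Z_{i+1}[-1]\}$, so $(\rho_iE)[j]\in\W$ for $j\le i$ by induction. Also $\lambda_iE\cong E'\oplus P[1]$ with $P$ projective in $\C_i$, so $(\lambda_iE)[j]\in\W$ for $j<i$. Now use \eqref{tri}. For the last assertion, recall that $\F_i$ contains the projectives of $\C_i$.
\end{proof}

\begin{lem}\label{recover}
The coaisle \eqref{coaisle} satisfies $\langle\M_i\rangle=\Z_i$ and $\M_i\cap\C_i=\F_i$.
\end{lem}
\begin{proof}
The second equality is clear. Lemma \ref{fill} gives $\Z_{i+1}\subset\M_i$. Every object of $\C_i$ is the cokernel of a map in $\F_i$, so $\langle\M_i\rangle\supset\Z_i$.

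Conversely, let $E\in\M_i$, so that $E\in\Z_{-\infty}$. If $E\notin\Z_i$, take the largest $j<i$ with $E\in\Z_j$. Then $p_jE=\lambda_jE$ is a nonzero object of $\add\{\C_j,\C_j[1]\}$. Hence $(p_jE)[i]\notin\V_j$, a contradiction.
\end{proof}

\subsection{Description of t-structures}
Now let $(\U,\V)$ be any t-structure on $\D$. By Lemma \ref{narrow} and Proposition \ref{admissible}, the $\Z_i=\langle\M_i\rangle$ form a descending chain of admissible subcategories. So the pieces $\C_i$ and the triangles \eqref{tri} are defined. Put $\F_i=\M_i\cap\C_i$.

\begin{lem}\label{project}
If $E\in\M_i$, then $\lambda_iE\in\F_i$. Moreover, $\F_i$ is a cotilting torsion-free class in $\C_i$.
\end{lem}
\begin{proof}
By Lemma \ref{adj}, the cohomology sequence of \eqref{tri} has the form
\[
0\to P\to E''\to E\to E'\to I\to0,
\]
with $E'',I\in\Z_{i+1}$ and $\lambda_iE\cong E'\oplus P[1]$. Choose an epimorphism $E_0\to E''$ with $E_0\in\M_{i+1}$, and let $g\colon E_0\to E$ be the composite. Lemma \ref{narrow}(1) gives $\ker g\in\M_{i+1}$ and $\coker g\in\M_i$. Hence $\im g\in\Z_{i+1}$, and
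\[
P=\ker(E''\to\im g)\in\Z_{i+1}\cap\C_i=0 .
\]
Also $E'$ is an extension of $I\in\Z_{i+1}\subset\M_i$ by $\coker g$. So $\lambda_iE=E'\in\F_i$.

By Lemma \ref{narrow}(2), $\F_i$ is closed under subobjects and extensions in $\C_i$. Let $Y\in\C_i$. If $Y\to E$ is a left $\M_i$-approximation, then $Y\to\lambda_iE$ is a left $\F_i$-approximation. Its kernel has no nonzero map to $\F_i$, since such a map would produce a larger quotient of $Y$ in $\F_i$. So $\F_i$ is a torsion-free class. Finally, an epimorphism $E\to Y$ with $E\in\M_i$ factors through $\lambda_iE\in\F_i$, so $\F_i$ is cotilting.
\end{proof}

\begin{prop}\label{extinj}
The indecomposable Ext-injectives of $\V$ are the objects $G[i]$ with $i\in\ZZ$ and $G$ an indecomposable Ext-injective of $\F_i$.
\end{prop}
\begin{proof}
For $G\in\M_i$, the object $G[i]$ is Ext-injective iff
\[
\Hom(\M_{i+1},G)=0=\Ext^1(\M_i,G).
\]
Suppose this holds. Every object of $\Z_{i+1}$ lies in $\M_i$ and is a quotient of an object of $\M_{i+1}$. So $G\in\Z_{i+1}^\perp$, and $G$ is an Ext-injective of $\F_i$. Conversely, if $G$ is Ext-injective in $\F_i$, then $\Hom(\M_{i+1},G)=0$. For $E\in\M_i$ we have $\Ext^1(E,G)=\Ext^1(\lambda_iE,G)=0$ by Lemma \ref{project}.
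\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{project} every t-structure gives a t-datum, and by Lemma \ref{recover} every t-datum arises. Let $\V'$ be the coaisle \eqref{coaisle} built from the datum of $\V$. We show that $\V'=\V$. Since $\F_i\subset\M_i$ and $\Z_i\subset\M_{i-1}$, we have $\V'\subset\V$. If $E\in\M_i$, then $(\rho_iE)[i]\in\V'$ by Lemma \ref{fill} and $(\lambda_iE)[i]\in\V'$ by Lemma \ref{project}. So $E[i]\in\V'$, which proves the bijection.

(1) This is Corollary \ref{shape}, as each piece lies in a perpendicular category of any other.

(2) Suppose the t-structure is bounded. Then $\D^b(\Z_\infty)\subset\bigcap_m\V[m]=0$, and every sheaf lies in some $\M_i$, so $\Z_{-\infty}=\A$. Conversely, if $\Z_\infty=0$ and $\Z_{-\infty}=\A$, then $\V$ lies between two shifts of the standard coaisle. The gluing is \eqref{coaisle}.

(3) The first claim follows from \S\ref{glue}. If $\X$ is a line, $\D$ is the derived category of a canonical algebra \cite{GL}. By \cite[Theorem 6.1]{KY} (see \cite[\S2.8]{Sun}), the heart is then of finite length iff the Ext-projectives contain a silting object, that is, iff they generate $\D$. Apply $\Se$ and Proposition \ref{extinj}. The condition becomes that the Ext-injectives of $\F_i$ generate $\D^b(\C_i)$ for every $i$. As there are no extensions between them, this means that they contain a tilting object.
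\end{proof}

\subsection{Bounded t-structures without Ext-projectives}
Here $\X$ is a weighted projective line. The first lemma explains the simpler shape of the answer in \cite{Sun}.

\begin{lem}\label{tame}
If $\X$ is domestic or tubular, every t-datum has at most one representation-infinite piece.
\end{lem}
\begin{proof}
The form $\chi(x,x)$ is positive semidefinite, with radical of rank $1$ in domestic type and of rank $2$ in tubular type \cite{Ri1}. By Corollary \ref{shape}(1), a representation-infinite piece has a nonzero class $x$ with $\chi(x,x)\le0$. Such a class is radical. Two such pieces would give independent radical classes $x,y$ with $\chi(y,x)=0$. Then $\X$ is tubular, and $\chi$ vanishes on the radical because it is skew-symmetric there.

Let $p$ be the least common multiple of the weights and $S$ an ordinary simple sheaf. The classes $u=\sum_{j=0}^{p-1}[\tau^j\OO]$ and $[S]$ are $\tau$-invariant, hence radical. But $\chi(u,[S])=p\neq0$.
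\end{proof}

For wild type we use three known facts, the last two about a connected wild hereditary algebra $H$ with $m$ simple modules. A survey is \cite{Ke}.
\begin{itemize}
\item[(W1)] $\OO^\perp$ is the module category of the star quiver given by the weights (H\"ubner--Lenzing; see \cite[\S3.4]{Sun}). This quiver is connected, and is wild if $\X$ is.
\item[(W2)] If $m\ge3$, there are quasi-simple regular exceptional $H$-modules \cite{Ri2}. For each such $Y$, the category $Y^\perp$ is the module category of a connected wild hereditary algebra with $m-1$ simple modules \cite{St}.
\item[(W3)] Let $Y\ne0$ be regular and $Z$ indecomposable. As $s\to\infty$, we have $\dim\Hom(Z,\tau^sY)\to\infty$ if $Z$ is preprojective or regular, and $\dim\Hom(\tau^{-s}Y,Z)\to\infty$ if $Z$ is preinjective \cite{PT,Ke}.
\end{itemize}
By Serre duality, (W3) implies that $\dim\Hom^\bullet(\tau^sY,Z)$ is unbounded in $s\in\ZZ$ for every nonzero $Z\in\D^b(H)$.

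\begin{prop}\label{wildchain}
If $\X$ is wild, there is a chain of admissible subcategories from $\A$ to $0$ with $\lfloor n/2\rfloor$ nonzero pieces, each the module category of a connected wild hereditary algebra.
\end{prop}
\begin{proof}
Let $\C$ be $\A$, or an admissible subcategory that is the module category of a connected wild hereditary algebra. Assume $m=\rk K_0(\C)\ge4$. We find an admissible $\K\subset\C$ such that $\K$ and $\C\cap\K^\perp$ are module categories of connected wild algebras with $2$ and $m-2$ simples. The proposition follows by repeating this inside $\C\cap\K^\perp$ until two or three simples remain.

By (W1) or (W2), there is an exceptional $E\in\C$ such that $\C'=\C\cap E^\perp\simeq\md H$, with $H$ connected and wild with $m-1\ge3$ simples. Let $R\colon\D^b(\C)\to\D^b(\C')$ be right adjoint to the inclusion. Since $\C$ is connected, $RE\ne0$. By (W2) and (W3), there is a quasi-simple regular exceptional $Y\in\C'$ with
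\[
d=\dim\Hom^\bullet(Y,E)=\dim\Hom^\bullet(Y,RE)\ge3 .
\]
Put $\K=\langle Y,E\rangle$. Then $\C\cap\K^\perp=\C'\cap Y^\perp$ has the required form by (W2). By Corollary \ref{shape}, $\K\simeq\md kQ$ for a quiver $Q$ with two vertices.

A nonzero map $Y\to E$ is monic or epic. If there is one, $\Ext^1(Y,E)$ is a quotient of $\Ext^1(E,E)$ or of $\Ext^1(Y,Y)$, and so vanishes. Hence $|\chi(Y,E)|=d$. The quadratic form of $Q$ is therefore $x^2\pm dxy+y^2$, which is indefinite. So $Q$ is connected and wild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noproj}]
(1) This follows from Proposition \ref{extinj}.

(2) By (1) and Lemma \ref{preproj}, every nonzero piece is representation-infinite. So its Grothendieck group has rank at least $2$. Together with Lemma \ref{tame}, this gives the upper bounds. The standard t-structure has one piece and no nonzero Ext-projective. If $\X$ is wild, take the chain of Proposition \ref{wildchain}, with any indexing by integers, and let each $\F_i$ be the class of preprojective modules of $\C_i$. By Lemma \ref{preproj} and (1), there is no nonzero Ext-projective.

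(3) Wild type forces $n\ge4$, so this chain has at least two pieces. Let $\K$ be its smallest nonzero term. Fix $d\ge3$ and index the chain so that $\Z_1=\dots=\Z_d=\K$. Then $\K\subset\M_j$ for $j\le d-1$, and $\M_j\subset\K$ for $j\ge1$.

Let $E[j]\in\B$ with $E$ an indecomposable sheaf. Then $E\in\M_j$ and
\[
\Hom(E,\M_{j+1})=0=\Ext^1(E,\M_{j+2}).
\]
If $j\ge1$, then $E\in\K$ and $E\notin\M_{j+1}$, so $j\ge d-1$. If $j\le0$, then $\K\subset\M_{j+2}\subset\M_{j+1}$, so $E\in{}^\perp\K$.

Both kinds of objects occur, since $\B$ generates $\D$. As $\A$ is connected and $\Hom^\bullet({}^\perp\K,\K)=0$, there are $E[j]$ of the first kind and $E'[j']$ of the second with $\Hom^\bullet(E,E')\ne0$. Thus $\Hom(\B,\B[m])\ne0$ for some $m\ge j-j'\ge d-1$, and $d$ is arbitrary. On the other hand, the heart $\B'$ of an HRS-tilt lies in $\A[1]*\A$, so $\Hom(\B',\B'[m])=0$ for $m\ge3$.
\end{proof}

\begin{rmk}\label{wildness}
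Let $\X$ be wild and $\Lambda$ any finite dimensional algebra. Wild hereditary algebras are strictly wild \cite{Ke}, so (W1) gives a fully faithful exact functor $\Phi\colon\md\Lambda\to\A$. For a torsion pair $(\T,\F)$ in $\md\Lambda$, the sheaves $E$ with $\Hom(E,\Phi\F)=0$ form a torsion class in $\A$, whose preimage under $\Phi$ is $\T$. So HRS-tilt embeds the poset of torsion classes of $\Lambda$ into the poset of bounded t-structures on $\D^b(\X)$.
\end{rmk}

\section{Derived equivalence}

\subsection{Serre functor and t-data}
Let $\X$ be any weighted projective curve and $(\U,\V)$ a bounded t-structure on $\D$. The inclusion $\Se\U\subset\U$ is equivalent to $\Se^{-1}\V\subset\V$, that is, to
\begin{equation}\label{serre}
\tau^{-1}\M_{i+1}\subset\M_i\quad\text{for all }i .
\end{equation}

\begin{lem}\label{explicit}
Conditions $(2)$ and $(3)$ of Theorem \ref{equiv} are equivalent. They imply $\tau^{-1}\Z_{i+1}\subset\Z_i$ for all $i$.
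\end{lem}
\begin{proof}
Clearly \eqref{serre} implies $\tau^{-1}\Z_{i+1}\subset\Z_i$. The category $\Z_i$ is the left perpendicular category of the $\C_j$ with $j<i$. So by Serre duality these inclusions are equivalent to the first half of (3). Assume that they hold.

For $j\le i$ we have $\Se^{-1}\C_{i+1}[j]\subset\Z_i[j-1]\subset\V$. Hence (2) holds iff $(\tau^{-1}G)[i]\in\V$ for all $i$ and all $G\in\F_{i+1}$. By Lemma \ref{fill} and \eqref{coaisle}, this means $(\lambda_i\tau^{-1}G)[i]\in\V_i$. Equivalently, $\Hom(Y,\lambda_i\tau^{-1}G)=0$ for all $Y$ in $\T_i$ or in $\C_i[j]$ with $j\ge1$.

Let $\tau_i[1]$ denote the Serre functor of $\D^b(\C_i)$. Serre duality in $\D^b(\C_i)$ and in $\D$ gives
\[
\Hom(Y,\lambda_i\tau^{-1}G)\cong D\Hom(\tau^{-1}G,\tau_iY[1])\cong\Hom(\tau_iY,G).
\]
The functor $\tau_i$ sends non-projective indecomposables of $\C_i$ into $\C_i$, and it sends the projectives onto the objects $I[-1]$ with $I$ injective. Since $\Hom(\A[j],G)=0$ for $j\ge1$, the conditions that remain are exactly the second half of (3).
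\end{proof}

\subsection{The case without Ext-projectives}
As in \cite{SR2}, we place an auxiliary subcategory with good approximation properties between $\Se^{-1}\V$ and $\V$. Lemma \ref{key} is what makes this possible here.

\begin{prop}\label{base}
If $\Se\U\subset\U$ and $\U$ has no nonzero Ext-projective, then $(\U,\V)$ is faithful.
\end{prop}
\begin{proof}
By Proposition \ref{extinj}, no $\F_i$ has a nonzero Ext-injective. If some piece is big, the others vanish by Corollary \ref{shape}(2) and Lemma \ref{preproj}. The t-structure is then a shifted HRS-tilt at a cotilting torsion-free class, and is faithful by \cite[Proposition 5.4.3]{BV}.

So assume that $\C_i\simeq\md kQ_i$ for all $i$. Put
\[
\W_i=\add\{P[i],\ (\tau_i^{-1}P)[i]\ (P\text{ projective in }\C_i),\ \ \C_i[j]\ (j<i)\},
\]
and let $\W$ be the extension closure of the $\W_i$. Lemma \ref{preproj} gives $\V_i[-1]\subset\W_i\subset\V_i$. Hence $\V[-1]\subset\W\subset\V$. Note that Lemma \ref{fill} applies to $\W$.

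\emph{Step 1: $\Se^{-1}\V\subset\W$.} For $j\le i$ we have $\Se^{-1}\C_{i+1}[j]\subset\Z_i[j-1]\subset\W$. It remains to show that $(\tau^{-1}G)[i]\in\W$ for indecomposable $G\in\F_{i+1}$. By \eqref{serre} and Lemma \ref{project}, $G'=\lambda_i\tau^{-1}G$ lies in $\C_i$. If $N$ is a non-projective indecomposable summand of $G'$, then
\[
0\ne\Ext^1(G',\tau_iN)=\Ext^1(\tau^{-1}G,\tau_iN)=D\Hom(\tau_iN,G).
\]
Now $G$ is not injective in $\C_{i+1}$, since it is not Ext-injective in $\F_{i+1}$. By Lemma \ref{key}, $\tau_iN$ is projective in $\C_i$. Thus $G'[i]\in\W_i$. Lemma \ref{fill} and \eqref{tri} finish the step.

\emph{Step 2: every $X\in\D$ sits in a triangle $W\to X\to X'\to$ with $W\in\W$ and $\Hom(\W,X')=0$.} The category $\W_i$ is the image under $\tau_i^{-1}$ of the bounded complexes of projective $kQ_i$-modules that vanish in degrees $<-i$. So brutal truncation gives, for each $Y\in\D^b(\C_i)$, a triangle $W\to Y\to Y'\to$ with $W\in\W_i$ and $\Hom(\W_i,Y')=0$.

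Apply this to $Y=R_iX$, where $R_i\colon\D\to\D^b(\C_i)$ is right adjoint to the inclusion. The cone $X'$ of $W\to R_iX\to X$ has $R_iX'\cong Y'$, so $\Hom(\W_i,X')=0$. Perform this operation successively for the nonzero pieces, in decreasing order of $i$. Since $\Hom^\bullet(\C_j,\C_i)=0$ for $j>i$, the vanishing already achieved is preserved. The octahedral axiom gives the required triangle.

\emph{Step 3.} Let $Y\in\B$. Step 2, applied to $Y[1]$, gives a triangle $Y\to Y'\to W\to$ with $W\in\W$ and $\Hom(\W[-1],Y')=0$. Then $Y'\in\V$, and by Step 1
\[
\Hom(Y',\V[-1])=D\Hom(\Se^{-1}\V[-1],Y')=0 .
\]
So $Y'\in\B$. It follows that $W\in\U\cap\V=\B$, and $Y\to Y'$ is monic in $\B$. For $X\in\B$ and $n\ge2$ we have $X[-n]\in\V[-2]\subset\W[-1]$, so $\Hom(X,Y'[n])=0$. Thus every map $X\to Y[n]$ is killed by a monomorphism. By \S\ref{real} and induction on $n$, all such maps are decomposable.
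\end{proof}

\subsection{Reduction via Ext-projectives}
Removing the simple top of an Ext-projective is an idea of \cite{SR2}, where it is carried out for hereditary algebras. Sun's variant \cite[\S5.2]{Sun} requires the Ext-projective or its Serre image to be simple. The following argument needs neither restriction.

\begin{prop}\label{reduce}
Let $\HH$ be hereditary with Serre duality. Let $(\U,\V)$ be a bounded t-structure on $\D^b(\HH)$ with $\Se\U\subset\U$ and with a nonzero Ext-projective. Then there are an exceptional object $S$ and a bounded t-structure on $\D'=S^\perp\subset\D^b(\HH)$ such that:
\begin{enumerate}
\item the Serre functor of $\D'$ is right t-exact;
\item if the t-structure on $\D'$ is faithful, then so is $(\U,\V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P$ be an indecomposable Ext-projective. It is exceptional. Put $I=\Se P\in\V$. Since $\Se\U\subset\U$ and $\Se^{-1}\V\subset\V$, both $P$ and $I$ lie in the heart $\B$. Moreover,
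\[
\Hom(P,Y[n])=0=\Hom(Y,I[n])\qquad(Y\in\B,\ n\ne0).
\]
Let $S$ be the image in $\B$ of a nonzero map $P\to I$. The exact functor $\Hom(P,-)=D\Hom(-,I)$ on $\B$ takes the value $k$ on $P$ and on $I$, hence on $S$. It is nonzero on every nonzero quotient of $P$ and on every nonzero subobject of $I$. Therefore $S$ is simple.

The kernel $K$ of $P\to S$ satisfies $\Hom(P,K)=0$, so $\Hom(K,S)\subset\Hom(K,I)=0$. This gives $\Hom(S,S[1])=0$. Being a shift of an indecomposable object of $\HH$, the object $S$ is exceptional.

Consider the recollement with kernel $\langle S\rangle$, quotient functor $j^*\colon\D^b(\HH)\to\D'$ and left adjoint $j_!$. It has triangles
\begin{equation}\label{rec}
j_!j^*X\to X\to\bigoplus_mD\Hom(X,S[m])\otimes S[m]\to .
\end{equation}
If $X\in\U$, only $m\ge0$ occur, and the second map is epic on $H^0$ because $S$ is simple. So $j_!j^*$ is right t-exact. By \cite[Proposition 1.4.12]{BBD}, $\D'$ has a t-structure for which $j^*$ is t-exact and $j_!$ is right t-exact. It is bounded, as $j^*$ is essentially surjective. By adjunction, $j^*\Se j_!$ is a Serre functor of $\D'$. This proves (1).

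For (2), we show by induction on $n\ge2$ that each $f\colon X\to Y[n]$ with $X,Y\in\B$ is decomposable. By assumption, $j^*f$ is killed by an epimorphism $e'\colon X'\to j^*X$ in the heart of $\D'$. Its adjoint induces a map $e_1\colon X_1=H^0(j_!X')\to X$ with $j^*e_1\cong e'$. The cokernel of $e_1$ is killed by $j^*$, so it lies in $\add S$. Since $P$ is projective in $\B$, there is a map $e_2\colon P^r\to X$ such that $(e_1,e_2)$ is epic. We have $fe_2=0$.

Since $j^*(fe_1)=0$, the triangle \eqref{rec} shows that $fe_1$ is a sum of composites $X_1\to S[m]\to Y[n]$ with $0\le m\le n$. Each of them is decomposable:
\begin{itemize}
\item for $0<m<n$, by induction;
\item for $m=0$, because $S\to Y[n]$ is killed by the epimorphism $P\to S$;
\item for $m=n$, because $X_1\to S[n]$ is killed by the monomorphism $S\to I$.
\end{itemize}
So $fe_1$ is killed by an epimorphism $X_2\to X_1$. Then the epimorphism $X_2\oplus P^r\to X$ kills $f$, and $f$ is decomposable by \S\ref{real}.
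\end{proof}

\subsection{Proof of Theorem \ref{equiv}}
We use the main theorem of \cite{SR2}: for a finite acyclic quiver $Q$, a bounded t-structure on $\D^b(kQ)$ is faithful iff the Serre functor is right t-exact.

\begin{proof}[Proof of Theorem \ref{equiv}]
The implication $(1)\Rightarrow(2)$ holds in any triangulated category with a Serre functor \cite[Corollary 4.13]{SR2}, and $(2)\Leftrightarrow(3)$ is Lemma \ref{explicit}. We prove $(2)\Rightarrow(1)$ by induction on $r(\coh\X)$.

If there is no nonzero Ext-projective, apply Proposition \ref{base}. Otherwise, Proposition \ref{reduce} reduces the claim to $\D^b(E^\perp)$ for an exceptional sheaf $E$. By Corollary \ref{shape}, $E^\perp$ is equivalent to $\md kQ$, or to $\coh\X'\times\md kQ$ with $r(\coh\X')<r(\coh\X)$. A t-structure on a product is a product of t-structures, and both conditions can be checked on the factors. The claim holds for $\md kQ$ by \cite{SR2}, and for $\coh\X'$ by induction.
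\end{proof}

\begin{proof}[Proof of Corollary \ref{numfin}]
By van Roosmalen's classification \cite{vR}, $\HH$ is derived equivalent to $\md kQ$, to $\coh\X$ for a weighted projective curve $\X$, or to a tube. Only $(2)\Rightarrow(1)$ for tubes remains, and we use induction on the rank of the tube.

By \cite[\S2.9]{Sun}, a bounded t-structure on a tube is a shift of the standard one or has a nonzero Ext-projective. In the first case it is faithful. In the second, Proposition \ref{reduce} applies. The perpendicular category of an exceptional object in a tube is the product of a tube of smaller rank and a category $\md kQ$, so we conclude as above.
\end{proof}

\end{document}
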